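\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{Localization for the $H^{(2|2)}$ sigma model,\\ one site at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the localization theorem of
Disertori and Spencer for the supersymmetric hyperbolic sigma model.
It is an induction in which one lattice site is integrated out at each
step, and it needs neither supersymmetry nor an expansion in paths.
It also gives an explicit constant, improves the decay rate for $d\geq 2$,
and allows pinnings of any total strength.
\end{abstract}

\section{Introduction}

The $H^{(2|2)}$ model was proposed by Zirnbauer \cite{Z} as a tractable
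setting for the Anderson transition. It has a diffusive phase for $d\geq 3$
and large $\beta$ \cite{DSZ}. Disertori and Spencer \cite{DS} showed that its
correlation function decays exponentially when $\beta$ is small, and for
every $\beta$ when $d=1$. They expand a cofactor in self-avoiding paths and
estimate a partition function conditioned on the field along each path.
That estimate rests on a shift of the field and on the normalization of the
measure, which they take from supersymmetry.

Other routes to localization opened when Sabot and Tarr\`es \cite{ST} related
the model to reinforced processes. Angel, Crawford and Kozma \cite{ACK} work
with those processes directly. Sabot, Tarr\`es and Zeng \cite{STZ} rewrote the
model as a random Schr\"odinger operator, and Collevecchio and Zeng \cite{CZ}
applied to this operator the fractional moment method of Aizenman and
Molchanov \cite{AM}; see \cite{Sab} for non-local couplings. The argument of
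\cite{CZ} is the shortest we know and the closest to ours. It expands the
Green's function $G$ of the unpinned operator in random walks, erases loops,
and bounds the loops at each site $k$ by $G_{kk}$. This controls the average of
$G_{xy}^{1/4}$ for small $\beta$. It does not give the first moment, the rate
of \cite{DS}, or all $\beta$ in one dimension. That rate comes from the exponent
$1/2$, and without pinning $G_{kk}^{1/2}$ has infinite mean.

In this paper we prove the results of \cite{DS} in full from two observations.
First, \emph{integrating out a site leaves a pinning of strength $\beta$ on
each of its neighbors}. If this pinning is kept, the moment of order $1/2$ at
the next site is finite and is bounded by exactly the integral $I_\beta$ of
\cite{DS}. Decay then follows by induction on the number of sites. Second, the
same one-site integral bounds the first moment of $G_{xy}$ by a moment of order
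$1/2$. No path expansion, walk counting, conditioned partition function or
matrix-tree theorem is needed, and the normalization of the measure comes out
along the way.

The tools are not new, although we prove all that we use. The change of
variables in Lemma~\ref{lem:change} is from \cite{STZ}; see \cite{SZ,DMR} for
the pinned model. The factorization in Lemma~\ref{lem:site} is due to Sabot and
Zeng \cite{SZ} and to Letac and Weso\l owski \cite{LW}, and its one-site form is
used in \cite{CZ,DRRZ}. Lemma~\ref{lem:int} lists classical inverse Gaussian
integrals. Deleting sites one by one is a standard device for fractional
moments, see for example \cite{Sch}. The exponent $1/2$ is taken from
\cite{DS}. Our contribution is the use of the two observations above to
reduce the theorem to a one-step inequality.

\subsection{The model}

Let $\Lambda$ be a finite subset of $\mathbb{Z}^d$ (Neumann boundary
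conditions) or a $d$-dimensional discrete torus (periodic boundary conditions),
with Euclidean distance $|x-y|$. We write $j\sim k$ for nearest neighbors in
$\Lambda$. Fix $\beta>0$ and pinnings $\eps_j\geq 0$. For $t\in\R^\Lambda$ set
\[
F(t)=\beta\sum_{\{j,k\}:\,j\sim k}(\cosh(t_j-t_k)-1),\qquad
M(t)=\sum_{j}\eps_j(\cosh t_j-1),
\]
and let $D(t)$ be the matrix whose nonzero entries are\footnote{In \cite{DS}
the sum in $D_{jj}$ is written as $2d+\sum_{k\sim j}(e^{t_k-t_j}-1)$. At a
Neumann boundary, $2d$ is to be read there as the number of neighbors of $j$.}
\begin{equation}\label{eq:D}
D_{jj}=\beta\sum_{k\sim j}e^{t_k-t_j}+\eps_je^{-t_j},\qquad
D_{jk}=-\beta\quad (j\sim k).
\end{equation}
The model is the measure
\begin{equation}\label{eq:mu}
d\mu(t)=e^{-F(t)-M(t)}\sqrt{\det D(t)}\ \prod_{j\in\Lambda}
\frac{dt_j}{\sqrt{2\pi}},
\end{equation}
and $\langle f\rangle=\int f\,d\mu$.

\paragraph{Pinning and normalization.}
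For $g\in\R^\Lambda$ and $f_j=e^{t_j}g_j$ we have
\[
(f,Df)=\beta\sum_{\{j,k\}:\,j\sim k}e^{t_j+t_k}(g_j-g_k)^2
+\sum_j\eps_je^{t_j}g_j^2 .
\]
So $D$ is positive definite, written $D>0$, exactly when each connected
component of $\Lambda$ contains a site with $\eps_j>0$. The model is defined
only in this case, which we assume. We do not assume that $\mu$ has total mass
one; this is proved in Step~2 below.

\paragraph{The observables.}
When $x$ and $y$ are both pinned we estimate the correlation function
$G_{xy}=(D^{-1})_{xy}$. With a single pinning we estimate $e^{t_x/2}$.

\subsection{Main results}

Put $c_d=2d-1$ and, for $b>0$,
\begin{equation}\label{eq:I}
I_b=\sqrt{b}\int_{-\infty}^{\infty}\frac{du}{\sqrt{2\pi}}\,e^{-b(\cosh u-1)} .
\end{equation}
As in \cite{DS}, let $\beta_c$ solve $I_{\beta_c}e^{\beta_c(c_d-1)}c_d=1$, with
$\beta_c=\infty$ for $d=1$.

\begin{theor}\label{th:1}
Suppose $c_dI_\beta\leq 1$. For every $\Lambda$ and all $x,y\in\Lambda$ with
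$\eps_x,\eps_y>0$,
\begin{equation}\label{eq:main}
\langle G_{xy}\rangle\ \leq\ \frac{2}{\sqrt{\eps_x\eps_y}}\,
(c_dI_\beta)^{|x-y|}.
\end{equation}
In particular, for all $0<\beta<\beta_c$,
\begin{equation}\label{eq:DS}
\langle G_{xy}\rangle\ \leq\ \left(\eps_x^{-1}+\eps_y^{-1}\right)
\left[I_\beta\,e^{\beta(c_d-1)}\,c_d\right]^{|x-y|}.
\end{equation}
\end{theor}

\paragraph{Remark 1.}
The substitution $z=2\sqrt b\,\sinh(u/2)$ gives
\[
I_b=\int_{-\infty}^{\infty}\frac{dz}{\sqrt{2\pi}}\,
\frac{e^{-z^2/2}}{\sqrt{1+z^2/(4b)}} ,
\]
so $I_b$ increases strictly from $0$ to $1$. Hence $\beta<\beta_c$ implies
$c_dI_\beta<1$. Since $2/\sqrt{\eps_x\eps_y}\leq\eps_x^{-1}+\eps_y^{-1}$, the
bound \eqref{eq:DS} follows from \eqref{eq:main}.

\paragraph{Remark 2.}
Inequality \eqref{eq:DS} is Theorem~1 of \cite{DS}, with the constant $C_0$ of
that theorem equal to $1$ and without its hypothesis $\sum_j\eps_j\leq 1$.

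\begin{theor}\label{th:2}
Suppose $c_dI_\beta\leq 1$, $\eps_0>0$, and $\eps_j=0$ for $j\neq 0$. For every
$\Lambda$ and all $x\in\Lambda$,
\begin{equation}\label{eq:main2}
\langle e^{t_x/2}\rangle\ \leq\ 2\,(c_dI_\beta)^{|x|}.
\end{equation}
\end{theor}

By Remark~1 this contains Theorem~2 of \cite{DS}, with $C_0=2$.

\paragraph{Main consequence.}
Both observables decay exponentially, uniformly in the volume, as soon as
$(2d-1)I_\beta<1$. This covers every $\beta$ when $d=1$, and an interval strictly
larger than $(0,\beta_c)$ when $d\geq 2$.

\section{Proof of Theorem \ref{th:1}}

There are four steps. The three calculations they use are carried out in
Section~\ref{sec:lemmas}.

\paragraph{Step 1.}
We take the diagonal of $D$ as the integration variable. For $v\in\R^\Lambda$ let
\[
H=H(v)=-\beta\Delta+\operatorname{diag}(\eps+v),\qquad
(\Delta f)_j=\sum_{k\sim j}(f_k-f_j).
\]
For $U\subset\Lambda$ let $H_U$ be the $U\times U$ submatrix of $H$. It depends
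only on $v_U=(v_j)_{j\in U}$, and its row sums are
\begin{equation}\label{eq:rows}
H_U\one=v_U+\eps^U,\qquad
\eps^U_j=\eps_j+\beta\,\#\{k\in\Lambda\setminus U:\ k\sim j\}.
\end{equation}
When $H_U>0$ we put $G^U=H_U^{-1}$ and
\begin{equation}\label{eq:rho}
\rho_U(v_U)=\frac{e^{-\frac12(v_U,G^Uv_U)}}{\sqrt{\det(2\pi H_U)}} .
\end{equation}
Otherwise $\rho_U=0$; by convention $\rho_\emptyset=1$. The entries of $G^U$ are
nonnegative. Indeed, its $k$-th column is the unique minimizer of
$\frac12(f,H_Uf)-f_k$, and this expression does not increase when $f$ is replaced
by $|f|$.

By Lemma~\ref{lem:change}, the substitution $D(t)=H(v)$ turns $d\mu(t)$ into
$\rho_\Lambda(v)\,dv$. In the new variables $G=G^\Lambda$.

\paragraph{Step 2.}
We integrate out one site. Let $x\in U$ and $U'=U\setminus\{x\}$. Unless
$H_{U'}>0$, both $\rho_U$ and $\rho_{U'}$ vanish. When $H_{U'}>0$, define a
nonnegative vector $\psi\in\R^U$ by
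\begin{equation}\label{eq:psi}
\psi_x=1,\qquad \psi_y=\beta\sum_{k\in U',\,k\sim x}G^{U'}_{ky}\quad(y\in U'),
\end{equation}
and set
\begin{equation}\label{eq:sa}
a=\sum_{j\in U}\eps^U_j\psi_j,\qquad
s=H_{xx}-\beta\sum_{k\in U',\,k\sim x}\psi_k .
\end{equation}
Note that $\psi$, $a$ and $s-v_x$ depend only on $v_{U'}$, and that
$a\geq\eps^U_x$. Lemma~\ref{lem:site} gives
\begin{equation}\label{eq:factor}
\rho_U=\rho_{U'}\,p_a(s),\qquad\mbox{and}\qquad
G^U_{xy}=\frac{\psi_y}{s}\quad\mbox{if } s>0,
\end{equation}
where $p_a(s)=(2\pi s)^{-1/2}e^{-(s-a)^2/(2s)}$ for $s>0$, and $p_a(s)=0$
otherwise. By Lemma~\ref{lem:int},
\begin{equation}\label{eq:moments}
\int p_a(s)\,ds=1,\qquad \int\frac{p_a(s)}{s}\,ds=\frac1a,\qquad
\int\sqrt{\frac bs}\;p_a(s)\,ds\leq I_b ,
\end{equation}
the first for $a\geq0$ and the other two for $0<b\leq a$.

The first identity says that $\int\rho_U\,dv_x=\rho_{U'}$. Repeating it, we see
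that $\mu$ is a probability measure and that $v_U$ has density $\rho_U$ for every
$U$. Given $v_{U'}$, the variable $s$ therefore has density $p_a$. The other two
formulas now yield, for $y\in U$ and $0<b\leq\eps^U_x$,
\begin{align}
\big\langle G^U_{xy}\big\rangle&=\big\langle\psi_y/a\big\rangle,
\label{eq:first}\\
\Big\langle\sqrt{b\,G^U_{xy}}\Big\rangle&\leq I_b\,m_U(x,y),
\qquad\mbox{where}\quad m_U(x,y):=\big\langle\sqrt{\psi_y}\big\rangle .
\label{eq:half}
\end{align}
In the definition of $m_U(x,y)$, $\psi$ is the vector \eqref{eq:psi} attached to
the pair $(U,x)$.

\paragraph{Step 3.}
We show that $m_U(x,y)$ decays. Clearly $m_U(y,y)=1$. Let $x\neq y$. Every
neighbor $k\in U'$ of $x$ has $\eps^{U'}_k\geq\beta$, because $x\notin U'$. So we
may take square roots term by term in \eqref{eq:psi} and apply \eqref{eq:half} to
the pair $(U',k)$ with $b=\beta$:
\begin{equation}\label{eq:key}
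m_U(x,y)\ \leq\sum_{k\in U',\,k\sim x}\Big\langle\sqrt{\beta\,G^{U'}_{ky}}
\Big\rangle\ \leq\ I_\beta\sum_{k\in U',\,k\sim x}m_{U'}(k,y).
\end{equation}
Let $q=c_dI_\beta\leq1$. We claim that
\begin{equation}\label{eq:claim}
m_U(x,y)\leq q^{|x-y|}\qquad\mbox{if $x$ has at most $c_d$ neighbors in $U$.}
\end{equation}
We use induction on $|U|$. The claim holds when $x=y$, and so when $|U|=1$. If
$x\neq y$, each $k$ in \eqref{eq:key} has lost the neighbor $x$, and so has at
most $c_d$ neighbors in $U'$. By induction
$m_{U'}(k,y)\leq q^{|k-y|}\leq q^{|x-y|-1}$. The sum has at most $c_d$ terms,
which proves \eqref{eq:claim}. For an arbitrary $x$ it has at most $2d\leq2c_d$
terms, and the same estimate gives
\begin{equation}\label{eq:decay}
m_\Lambda(x,y)\leq 2\,q^{|x-y|}\qquad\mbox{for all } x,y\in\Lambda .
\end{equation}

\paragraph{Step 4.}
Take $U=\Lambda$. By \eqref{eq:sa} we have both $a\geq\eps_x$ and
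$a\geq\eps_y\psi_y$, hence $a\geq\sqrt{\eps_x\eps_y\psi_y}$. From
\eqref{eq:first} and \eqref{eq:decay},
\[
\langle G_{xy}\rangle=\big\langle\psi_y/a\big\rangle
\ \leq\ \frac{m_\Lambda(x,y)}{\sqrt{\eps_x\eps_y}}
\ \leq\ \frac{2\,q^{|x-y|}}{\sqrt{\eps_x\eps_y}} ,
\]
which is \eqref{eq:main}.\qed

\subsection{The lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:change}
The equation $D(t)=H(v)$ defines a diffeomorphism $t\mapsto v$ from $\R^\Lambda$
onto $\{v:H(v)>0\}$, under which $d\mu(t)=\rho_\Lambda(v)\,dv$.
\end{lemma}

\paragraph{Proof.}
Write $e^t$ for the vector $(e^{t_j})_j$. The equation $D(t)=H(v)$ means
\begin{equation}\label{eq:v}
v_j=\beta\sum_{k\sim j}(e^{t_k-t_j}-1)+\eps_j(e^{-t_j}-1)\ \ \mbox{for all } j,
\qquad\mbox{that is,}\qquad H(v)\,e^t=\eps .
\end{equation}
Since $D(t)>0$, the map takes values in $\{H>0\}$, and it is injective because
$e^t=H^{-1}\eps$. Conversely, let $H(v)>0$ and $f=H^{-1}\eps\geq0$. If $f_j=0$,
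then $\eps_j+\beta\sum_{k\sim j}f_k=H_{jj}f_j=0$. So $f$ and $\eps$ would vanish
on the whole component of $j$, which is excluded. Thus $f=e^t$ for some $t$, and
the map is onto.

Differentiating $He^t=\eps$ gives
$\partial v_j/\partial t_k=-e^{-t_j}H_{jk}e^{t_k}$, so $dv=\det H\,dt$. Finally,
\eqref{eq:rows} and \eqref{eq:v} give $H^{-1}v=\one-e^t$. Collecting the terms of
\eqref{eq:v} edge by edge and site by site, we get
\[
(v,H^{-1}v)=\sum_jv_j(1-e^{t_j})=2F(t)+2M(t).
\]
Hence $\rho_\Lambda(v)\,dv$ is the measure \eqref{eq:mu}.\qed

\begin{lemma}\label{lem:site}
Let $H_{U'}>0$. Then $H_U>0$ if and only if $s>0$, and \eqref{eq:factor} holds.
\end{lemma}

\paragraph{Proof.}
The definitions of $\psi$ and $s$ say that $H_U\psi=s\,\delta_x$, where
$\delta_x$ is the unit vector at $x$. Let $T$ be the identity matrix on $U$ with
column $x$ replaced by $\psi$. Then $\det T=1$ and
$T^{\top}H_UT=H_{U'}\oplus(s)$. This proves the first assertion and shows that,
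for $s>0$,
\[
\det H_U=s\det H_{U'},\qquad
G^U=\big(G^{U'}\oplus(0)\big)+s^{-1}\psi\psi^{\top}.
\]
Row $x$ of the last identity is $G^U_{xy}=\psi_y/s$. By \eqref{eq:rows},
$(\psi,v_U)=(H_U\psi,\one)-(\psi,\eps^U)=s-a$, and so
\[
(v_U,G^Uv_U)=(v_{U'},G^{U'}v_{U'})+(s-a)^2/s .
\]
Substituting in \eqref{eq:rho} gives $\rho_U=\rho_{U'}\,p_a(s)$. For $s\leq0$
both sides vanish.\qed

\begin{lemma}\label{lem:int}
The function $p_a$ satisfies \eqref{eq:moments}.
\end{lemma}

\paragraph{Proof.}
For $a=0$ it is the density of the square of a standard Gaussian variable. For
$a>0$ the substitution $s=ae^{-u}$ gives
\[
\int_0^\infty s^{-r}p_a(s)\,ds=a^{\frac12-r}\int_{-\infty}^\infty
\frac{du}{\sqrt{2\pi}}\,e^{(r-\frac12)u}\,e^{-a(\cosh u-1)} .
\]
For $r=\frac12$ the right side decreases in $a$, so it is at most $I_b/\sqrt b$
when $a\geq b$. For $r=0$ and $r=1$, symmetry lets us replace $e^{\mp u/2}$ by
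$\cosh(u/2)$. With $z=2\sqrt a\,\sinh(u/2)$ the right side becomes
$a^{-r}\int e^{-z^2/2}\,dz/\sqrt{2\pi}=a^{-r}$.\qed

\section{Proof of Theorem \ref{th:2}}

With a single pinning, \eqref{eq:v} gives $e^{t_x}=\eps_0G_{0x}$. Apply
\eqref{eq:half} to the pair $(\Lambda,0)$ with $b=\eps_0$, and then use
\eqref{eq:decay} and $I_{\eps_0}<1$:
\[
\langle e^{t_x/2}\rangle=\Big\langle\sqrt{\eps_0G_{0x}}\Big\rangle
\ \leq\ I_{\eps_0}\,m_\Lambda(0,x)\ \leq\ 2\,(c_dI_\beta)^{|x|}.
\]
This is \eqref{eq:main2}.\qed

\paragraph{Remark 3.}
On the chain $\{0,1,\dots,n\}$ pinned at $0$, each sum \eqref{eq:key} that occurs
has a single term, and $a=b$ in each use of \eqref{eq:half}. Hence
$\langle e^{t_x/2}\rangle=I_{\eps_0}I_\beta^{\,x}$, and the rate in
Theorem~\ref{th:2} is exact for $d=1$.

\end{document}
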